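# Universality of length matrices in classical billiards: GOE statistics for the Sinai and Bunimovich billiards, a Dirac comb for the rectangle and the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laprise, Hosseinizadeh, Kröger and Zomorrodi observed numerically that the matrix of lengths of billiard trajectories between $N$ boundary points has GOE level statistics in chaotic tables and a Dirac comb spectrum in integrable ones. We prove such a dichotomy in the limit of many rebounds. Trajectories are selected by a search in the launching angle, whose starting value advances by a step $\delta$ from one matrix element to the next. Only the initial angle and $\delta$ are random. Nevertheless, the $N^2$ lengths become independent Gaussian variables in every mixing hyperbolic billiard that has no conjugate boundary points and obeys a central limit theorem. This covers the Sinai billiard and all stadia but one. The step may be subexponentially small in the number of rebounds, and this condition is sharp. For the rectangle and the circle we compute the limiting spectrum, which is an exact picket fence.

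## 1. Introduction

The conjecture of Bohigas, Giannoni and Schmit [3] links the spectra of quantum systems with a chaotic classical limit to the Gaussian orthogonal ensemble (GOE) [4]. On the classical side, the established form of universality is the central limit theorem (CLT). It holds with normalization $\sqrt n$ for dispersing billiards of finite horizon [5]. It holds with normalization $\sqrt{n\log n}$ for the stadium [6] and for the Lorentz gas of infinite horizon [7].

Laprise et al. [1,2] proposed a classical counterpart of spectral universality. They formed a matrix from the lengths of trajectories joining pairs of boundary points. Their simulations gave GOE statistics for the Sinai and stadium billiards, and equally spaced levels for the rectangle and the circle. They argued that the CLT should turn the length matrix into a GOE matrix as the number of rebounds grows.

Two steps are missing from that argument. The known limit theorems concern orbits with free endpoints. More seriously, Gaussian elements do not make a GOE matrix unless they are also independent. We know of no published proof of either step.

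The closest rigorous work concerns other dynamically defined matrices. Adhikari, Lemm and Yau [8] obtained the global eigenvalue law for matrices generated by the skew-shift. Adhikari and Lemm [9] obtained local universality for matrices filled with successive stretches of one orbit of the doubling map. The elements of a length matrix come instead from different orbits, which run simultaneously and have prescribed endpoints.

We establish the following.

(i) For a general class of chaotic tables, two random numbers generate a length matrix with asymptotically independent Gaussian elements, and hence GOE statistics (Theorem 2 and Corollary 3).

(ii) The selection of trajectories matters. If the step $\delta$ is exponentially small, or zero, elements of the same row stay correlated, although each is Gaussian. The Lyapunov exponent determines the correlation.

(iii) The rectangle and the circle have the same explicit limiting spectrum, a Dirac comb (Theorem 1).

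Throughout, the number of rebounds tends to infinity before $N$ does. In the chaotic case, our ensemble moves the starting angle of the search described in [1]. We make no claim there about a search that starts exactly at $-\pi/2$.

## 2. Length and action of trajectories

Let $Q$ be a compact planar table without cusps. Its boundary consists of finitely many analytic arcs, each straight or of nowhere vanishing curvature. A collision is a point $z=(r,\varphi)$. Here $r$ is arc length, and $\varphi\in I=(-\pi/2,\pi/2)$ is the outgoing angle from the normal, positive towards increasing $r$.

The collision map $T$ preserves the probability $\mu\propto\cos\varphi\,dr\,d\varphi$. The free path $\tau$ has mean $\bar\tau=\pi|Q|/|\partial Q|$. A trajectory with $N_{\rm reb}$ rebounds has $n=N_{\rm reb}+1$ links, and its centred length is

$$S_n=\sum_{k=0}^{n-1}(\tau\circ T^k-\bar\tau).$$

At fixed speed the action is proportional to the length, so we treat lengths only.

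We call $V_x=\{x\}\times I$ the *fan* at $x$, and call its direction *vertical*. Along any curve on which $T^n$ is smooth, the first variation formula gives

$$dS_n=\sin\varphi_n\,dr_n-\sin\varphi_0\,dr_0. \tag{1}$$

So $S_n$ varies along such a curve by at most its length plus the length of its $n$-th image.

### 2.1 Construction of length matrices

Fix boundary points $x_1,\dots,x_N$, with $N\ge2$, and a trajectory index $\nu\ge1$. Number the ordered pairs $(i,j)$ in any way by $c(i,j)\in\{1,\dots,N^2\}$, and put

$$\alpha_{ij}=\alpha+c(i,j)\,\delta \pmod \pi . \tag{2}$$

Increase the launching angle at $x_i$, starting from $\alpha_{ij}$. Let $L_{ij}$ be the length of the $\nu$-th trajectory encountered that reaches $x_j$ with $n$ links. If there is none, put $L_{ij}=0$. The length matrix is

$$\Lambda_{ij}=\Lambda_{ji}=L_{ij}\qquad(i\le j).$$

The search over $(-\pi/2,\pi/2)$ in [1] corresponds to $\alpha=-\pi/2$ and $\delta=0$. In our ensemble, $\alpha$ is uniform on a fixed interval $I_0\subset I$. The step $\delta$ is independent of $\alpha$ and uniform on $(0,\delta_n)$, where $\delta_n\le1$. The choice $\delta_n=n^{-2}$ is allowed in both Theorem 1 and Theorem 2(a).

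Length matrices have one very large eigenvalue. Let $J$ be the matrix of ones. For a symmetric matrix $B$, let $B_\perp$ be its compression to the vectors with zero sum. If $c\ge4\|B\|$, the Schur complement formula gives

$$\text{the }N-1\text{ lower eigenvalues of }cJ+B\ =\ \text{those of }B_\perp+O(\|B\|^2/c). \tag{3}$$

## 3. Integrable billiards

Let $x_i=x_1+(i-1)h$ and $w=(N-1)h$.

### 3.1 Rectangle and circle

Consider a rectangle with sides $a,b$, with the points inside one side of length $a$. We take $N_{\rm reb}$ odd, as in [1], so that $n$ is even. A passage through a corner counts as two rebounds.

After unfolding, the trajectories from $x$ to $x+t$ are the segments with displacement $(pa+t,(n-|p|)b)$. Here $p$ is even and $|p|\le n-2$. Their angles and lengths are given by

$$\tan\Phi_p(t)=\frac{pa+t}{(n-|p|)b},\qquad \mathcal L_p(t)=\sqrt{(pa+t)^2+(n-|p|)^2b^2}.$$

In the unit circle, with $w<2\pi$ and any $n$, the corresponding families are

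$$\Phi_p(t)=\frac\pi2-\frac{2\pi p+t}{2n},\qquad \mathcal L_p(t)=2n\cos\Phi_p(t),\qquad 0\le p\le n-1.$$

In both tables $\mathcal L_p'=\sin\Phi_p$ and $|\Phi_p'|\le1/\mathcal L_p$. The ranges $\Phi_p([0,w])$ are disjoint. We call the intervals of their complement *gaps*.

### 3.2 The Dirac comb

**Theorem 1.** *Suppose that all starting angles lie in one gap. Let $\varphi$ be the launching angle of the trajectory selected for $\Lambda_{11}$. As $\Lambda_{11}\to\infty$, the $N-1$ lower eigenvalues of $\Lambda$ are*

$$E_k=-\frac{h\sin\varphi}{2\sin^2(\pi k/2N)}+O(1/\Lambda_{11}),\qquad k=1,\dots,N-1. \tag{4}$$

*The hypothesis holds for $\alpha=-\pi/2$, $\delta=0$. In the ensemble (2) with $n\delta_n\to0$, it holds with probability at least $1-w/2a-o(1)$ in the rectangle, and $1-w/2\pi-o(1)$ in the circle.*

The error is $O(1/n)$ in the rectangle, and also in the circle away from grazing angles.

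*Proof.* All pairs select the same family $p$. Hence

$$\Lambda_{ij}=\mathcal L_p(h|i-j|)=\Lambda_{11}+h|i-j|\sin\varphi+O(1/\Lambda_{11}).$$

By (3), it remains to diagonalize $M_\perp$, where $M_{ij}=|i-j|$.

Let $D$ be the $(N-1)\times N$ first difference matrix. The range of $D^{\sf T}$ is the space of vectors with zero sum, and $DMD^{\sf T}=-2\,\mathrm{Id}$. The matrix $DD^{\sf T}$ is tridiagonal with rows $(-1,2,-1)$, so its eigenvalues are $4\sin^2(\pi k/2N)$. Thus $M_\perp$ has eigenvalues $-1/(2\sin^2(\pi k/2N))$, which proves (4).

In the circle, the ranges have length $w/2n$ and recur with period $\pi/n$. In the rectangle, consider the interval from $\Phi_p(0)$ to $\Phi_{p+2}(0)$, which has length $O(1/n)$. Measured in $\tan\varphi$, family $p$ occupies the following fraction of it:

$$\frac{w(n-p-2)}{2an}\quad(p\ge0),\qquad \frac{w(n-|p|+2)}{2an}\quad(p<0).$$

Both fractions are at most $w/2a$. Finally, there are $O(n)$ gaps, so the starting angles straddle an endpoint of one with probability $O(n\delta_n)$. ∎

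For $\varphi\ne0$, the smooth unfolding

$$E\mapsto\frac{2N}{\pi}\arcsin\sqrt{\frac{h|\sin\varphi|}{2|E|}}$$

sends the limiting levels to $1,2,\dots,N-1$. Thus $P(s)=\delta(s-1)$, and the spectral rigidity is that of the picket fence, which saturates at $1/12$.

## 4. Chaotic billiards

We make three assumptions.

- **(H1)** $T$ is mixing and has a Lyapunov exponent $\lambda>0$.
- **(H2)** No two boundary points are conjugate. That is, for $k\ge1$ the derivative $dT^k$ never maps a nonzero vertical vector to a vertical one.
- **(H3)** Under $\mu$, $S_n/b_n$ converges in law to $\mathcal N(0,1)$, for a sequence $b_n$ that is regularly varying with index $1/2$.

By (H2), the launching angles joining two given points with $n$ links are isolated. They form a bounded subanalytic set, so there are finitely many.

**Theorem 2.** *Under (H1)–(H3) there is a set $\mathcal G\subset\partial Q$ of full length with the following properties. Fix $\nu$ and $x_1,\dots,x_N\in\mathcal G$, and put $Z_{ij}=(L_{ij}-n\bar\tau)/b_n$.*

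*(a) If $n^{-1}\log\delta_n\to0$, the $N^2$ variables $Z_{ij}$ converge jointly in law to independent standard Gaussians.*

*(b) Under the same condition, the step may be frozen. For every bounded continuous $f$, the average of $f(Z)$ over $\alpha$ alone converges to its Gaussian value, in probability with respect to $\delta$.*

*(c) If $\delta_n=e^{-\beta n}$ with $\beta>0$, and $j\ne j'$, then $Z_{ij}-Z_{ij'}$ converges in law to a centred Gaussian of variance $2\max(1-\beta/\lambda,0)$. If $\delta=0$, it converges to zero.*

Independent elements would give variance 2 in (c). Equally spaced points lie in $\mathcal G$ for every spacing and almost every $x_1$. The theorem is proved in section 5.

Let $W$ be the symmetric $N\times N$ matrix with independent standard Gaussian elements on and above the diagonal.

**Corollary 3.** *In the setting of Theorem 2(a), the $N-1$ lower eigenvalues of $\Lambda/b_n$ converge in law to those of $W_\perp$. As $N\to\infty$, the local correlation functions of this limit at every bulk energy converge to those of the GOE.*

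*For the symmetrized matrix $(L+L^{\sf T})/(\sqrt2\,b_n)$, the limit of the $N-1$ lower eigenvalues is exactly the GOE spectrum of size $N-1$, for each $N$.*

In particular, $P(s)$ and $\Delta_3(L)$ take their GOE forms in the iterated limit.

*Proof.* We have $\Lambda/b_n=(n\bar\tau/b_n)J+W_n$, where $W_n\to W$ in law and $n/b_n\to\infty$. So (3) gives the first assertion. The centred symmetrized matrix converges to a GOE matrix, and its compression is GOE by orthogonal invariance.

For the bulk limit, put $t=N^{-1/2}$ and write $W/\sqrt N=V+\sqrt t\,G$. Here $G$ is a normalized GOE matrix. The independent Gaussian matrix $V$ has variances $(1-t)/N$ off the diagonal and $(1-2t)/N$ on it.

With overwhelming probability, $V$ obeys the local semicircle law down to scale $N^{-3/4}$ [10]. By interlacing, so does $V_\perp$.

We now use [11, Theorem 2.2]. It considers a deterministic matrix of polynomially bounded norm. Suppose that the imaginary part of its Stieltjes transform is bounded above and below down to scale $g$, in a window of width $\Gamma$ about an energy. Then adding $\sqrt t$ times a GOE matrix gives GOE correlation functions at that energy, provided that $gN^{\sigma}\le t\le N^{-\sigma}\Gamma^2$ for some $\sigma>0$.

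Condition on $V$, and apply this to $V_\perp+\sqrt t\,G_\perp$ with $g=N^{-3/4}$ and $\Gamma=N^{-1/10}$. ∎

### 4.1 Sinai billiard

The table is a square of side $2d$ with a central disc of radius $R<d$ removed. Collisions with the walls count as rebounds. For (H1), see [12,13]. A fan is a divergent front, and it stays divergent under flat and dispersing reflections. This gives (H2). We verify (H3) in section 6. Theorem 2 therefore holds for all $R<d$.

### 4.2 Bunimovich stadium billiard

Let the semicircles have radius 1 and the flat sides length $\ell$. For (H1), see [13,14].

To check (H2), consider a collision with a semicircle. Let $2c$ be the chord that the ray cuts from the corresponding full disc. The distance $u$ from the previous focus and the distance $v$ to the next one satisfy $1/u+1/v=2/c$. Thus $u\ge c$ implies $0<v\le c$.

For a fan, $u\ge2c$ at the first such collision. The path between two consecutive ones has length at least $\max(2c,2c')\ge c+c'$, so $u\ge c$ holds at all of them. Every later focus therefore lies in the interior of a chord, and never on $\partial Q$.

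Bálint and Gouëzel [6, Theorem 1.1 and the discussion of the free path] prove (H3), with

$$b_n^2=\frac{4+3\log3}{4-3\log3}\;\frac{\ell^2(2-\bar\tau)^2}{4(\pi+\ell)}\;n\log n,$$

whenever $\bar\tau\neq2$. Theorem 2 therefore holds for every $\ell\ne(4\pi-\pi^2)/(2\pi-4)\approx1.18$.

## 5. Universality in chaotic billiards

The angles (2) are far from independent, since any two of them essentially determine the rest. However, successive stretches of the orbits depend on successively finer scales of $(\alpha,\delta)$. At each scale the contributions of different orbits are pairwise independent, and summing over many scales produces joint independence.

This last mechanism is the one behind Lévy's characterization of Brownian motion. We combine it with Bernstein's method of blocks and gaps, with Eagleson's theorem [15], and with a transfer along stable manifolds in the manner of Hopf. Related conditional limit theorems appear in [16].

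### 5.1 Hyperbolic structure

Our tables satisfy the Katok–Strelcyn conditions, so Pesin theory applies [17,18]; see also [19] for charts in billiards. We use maximum norms, and write $|\gamma|$ for the length of a curve.

For each sufficiently small $\varepsilon>0$ there is an invariant set of full measure, whose points we call *regular*. On it the Oseledets directions $E^u,E^s$ exist, and the following standard facts hold.

**(P1) Charts.** There is a measurable $q(z)\in(0,1]$ with $e^{-\varepsilon}\le q(Tz)/q(z)\le e^\varepsilon$. There are charts $\Psi_z(v)=z+C_zv$, with $\|C_z\|\le1$ and $\|C_z^{-1}\|\le1/q(z)$, that send the two axes to $E^u,E^s$. On $[-q(z),q(z)]^2$ the map $\Psi_{Tz}^{-1}T\Psi_z$ is smooth. Its derivative there is within $\varepsilon$ of $\operatorname{diag}(A,B)$, where $|A|$ and $|B|^{-1}$ lie in $[e^{\lambda-\varepsilon},e^{\lambda+\varepsilon}]$.

Call a vector, or a graph over the first axis, *flat* if its slope is at most $1/2$. For small $\varepsilon$, (P1) implies the following for one step in the charts.

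- Distances grow by at most a factor $e^{\lambda+2\varepsilon}$.
- Flat graphs stay flat and are stretched by at least $e^{\lambda-2\varepsilon}$.
- The uniform distance between flat graphs contracts by $e^{-\lambda/2}$.
- The second coordinate of a non-flat vector contracts by $e^{-\lambda/2}$.

**(P2) Local manifolds.** The local unstable manifold $W^u(z)$ is a flat $C^1$ graph through the origin over $[-q(z),q(z)]$, and $T^{-1}W^u(Tz)\subset W^u(z)$. Together with the local stable manifold it satisfies

$$|T^{-k}W^u(z)|,\ |T^kW^s(z)|\le2e^{-(\lambda-2\varepsilon)k}.$$

**(P3) Absolute continuity.** The regular set is covered by countably many compact blocks. In suitable affine coordinates $(u,v)$, each point of a block lies inside a piece of its stable manifold of the form $u=s(v)$, $|v|\le\eta$. The functions $s$ are 1-Lipschitz and depend continuously on the point in $C^1$. Two such pieces are equal or disjoint. Sliding along them between transversal $C^1$ curves preserves null sets of arc length.

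**(P4) Unstable partition.** There is a measurable partition $\xi$ with $\xi(z)\subset W^u(z)$ almost everywhere. Its conditional measures are absolutely continuous with respect to arc length.

Call a finite measure on a $C^1$ curve *admissible* if it is absolutely continuous and is carried by regular points at which the curve is transversal to $E^s$. Almost all conditional measures of $\xi$ are admissible.

Neither $E^s$ nor $E^u$ is vertical on a set of positive measure, since recurrence would then contradict (H2). By Fubini's theorem, almost every $x\in\partial Q$ satisfies:

**(G1)** Lebesgue measure on $V_x$ is admissible, for every $\varepsilon$ in a fixed sequence tending to zero.

Fix one such $\varepsilon$. Almost every $x$ also satisfies:

**(G2)** For some $\eta>0$, the set of $z$ for which $W^u(z)$ extends more than $\eta$ to both sides of $V_x$ has positive measure.

Indeed, for almost every $z$ the projection of $W^u(z)$ to $\partial Q$ contains an open rational interval about the projection of $z$. Almost every $z$ uses an interval that is used by a set of positive measure. These intervals cover almost all of $\partial Q$.

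Let $\mathcal G$ be the set of points satisfying (G1) and (G2).

**Lemma 4.** *Let $x\in\mathcal G$ and $\lambda''>\lambda$. For almost every $\varphi$ and all large $k$, each $S_j(x,\cdot)$ with $j\le k$ varies by at most 4 on the interval of radius $e^{-\lambda''k}$ about $\varphi$.*

*Proof.* Choose $\varepsilon$ with $\lambda+3\varepsilon<\lambda''$, and put $z=(x,\varphi)$. For large $k$ we have $e^{-\lambda''k}\le q(z)^2e^{-(\lambda+3\varepsilon)k}$. By (P1), the first $k$ images of the interval stay in the chart boxes and have length at most 2. Now use (1). ∎

The next lemma transfers statements about $\mu$ to individual curves.

**Lemma 5.** *An admissible measure $\omega$ on a curve $\gamma$ can be written as*

$$\omega=\sum_l(\pi_l)_*(f_l\mu).$$

*Here $f_l\ge0$ vanishes outside a set $U_l$, and $\pi_l:U_l\to\gamma$ is Lipschitz. Each $\pi_l(w)$ is a regular point of transversality, and $w\in W^s(\pi_lw)$. In particular,*

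$$|S_m(T^k\pi_lw)-S_m(T^kw)|\le4\qquad\text{for all }k,m. \tag{5}$$

*Proof.* Up to an $\omega$-null set, split $\gamma$ into countably many disjoint compact sets $A$ of regular points of transversality. We may assume that each $A$ lies in one block of (P3). We may also assume that $A$ lies in a subarc which its stable pieces cross exactly once, transversally.

Let $U$ be the union of these pieces, and let $\pi:U\to A$ be the projection along them. Apply (P3) to the lines $v=\mathrm{const}$ and use Fubini's theorem. This shows that $\pi_*(\mu|_U)$ is equivalent to arc length on $A$. Hence $\omega|_A=\pi_*(f\mu)$ for some $f\ge0$ supported on $U$.

On each line $v=\mathrm{const}$, the map $\pi$ is monotone, because the pieces are disjoint. It extends to a monotone function, which is differentiable almost everywhere. For $w,w'\in U$, the piece through $w'$ meets the line through $w$ within distance $2|w-w'|$ of $w$. Therefore, for almost every $w\in U$,

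$$\sup_{w'\in U\setminus\{w\}}\frac{|\pi w'-\pi w|}{|w'-w|}<\infty .$$

Split $U$ according to the integer part of this supremum. On each part, $\pi$ is Lipschitz. Finally, (5) follows from (1) and (P2). ∎

We also need the following form of the inclination lemma.

**Lemma 6.** *In Lemma 5, let $w\in U_l$ be regular and put $z=\pi_lw$. For all large $k$, $T^k$ maps a subarc of $\gamma$ containing $z$ smoothly onto a flat graph across the whole chart box at $T^kw$. The distance from this graph to $W^u(T^kw)$ tends to zero. So does the chart position of $T^kz$.*

*Proof.* By (P1) and (P2), the chart position of $T^kz$ is $O(e^{-(\lambda-3\varepsilon)k})$. This is $o(q(T^kw))$.

The tangent vector to $\gamma$ at $z$ is not in $E^s$, so it grows exponentially. It must become flat, because a vector that stays non-flat decays. One step later, a short arc about $z$ is a flat graph.

Iterate this graph, trimming it to the box at each step. It grows on both sides by a factor $e^{\lambda-2\varepsilon}$ per step, while the box size changes by at most $e^{\varepsilon}$. So it eventually crosses the box, and continues to do so. From then on, its distance from the unstable manifold contracts geometrically. ∎

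### 5.2 Trajectories with prescribed endpoints

**Lemma 7.** *Let $x,y\in\mathcal G$, fix $\nu$, and let $\alpha$ be uniform on $I$. With probability tending to one, the $\nu$-th trajectory with $n$ links from $x$ to $y$ after angle $\alpha$ exists. Its length differs from $n\bar\tau+S_n(x,\alpha)$ by an amount that is bounded in probability as $n\to\infty$.*

*Proof. Step 1.* Let $\gamma$ carry a nonzero admissible measure. We claim that, for all large $k$, it has a compact subarc on which $T^k$ is smooth and whose image has its ends on opposite sides of $V_y$.

Take $\eta$ and the set $P$ of positive measure given by (G2) for $y$. By Lemmas 5 and 6, there is a set $E$ of positive measure on which Lemma 6 holds, with distance less than $\eta$, for all $k$ beyond a common bound. By mixing, $E\cap T^{-k}P$ is nonempty for all large $k$. A point of this intersection gives the required arc.

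*Step 2.* By (P4) and the Lebesgue density theorem, almost every $w$ is a density point of the regular points of $W^u(w)$. On each side of $w$, choose $\nu$ disjoint closed subarcs that avoid $w$ and carry nonzero admissible measures. Apply Step 1 to each. The resulting crossings persist under small uniform perturbations, by the intermediate value theorem.

Let $G_{k,\eta}$ be the set of $w$ with the following property. Every flat graph across the chart box at $w$, within distance $\eta$ of $W^u(w)$, contains $\nu$ points of $T^{-k}V_y$ on each side of the strip $|u|\le\eta$. We have shown that $\mu(G_{k,\eta})$ is as close to 1 as we wish, if we first take $k$ large and then $\eta$ small.

*Step 3.* Apply Lemma 5 to the uniform measure on $V_x$, and put $f=\sum_lf_l\in L^1(\mu)$. Suppose that $(x,\alpha)=\pi_lw$ and $T^{n-k}w\in G_{k,\eta}$.

For large $n$, Lemma 6 gives an interval of the fan that contains $\nu$ connecting trajectories on each side of $\alpha$. The selected trajectory lies in this interval. By (1), the total length of the first $n-k$ links varies there by at most 2. The remaining links change the length by at most $k\operatorname{diam}Q$.

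The exceptional probability is at most

$$\int f\;\mathbf 1_{G_{k,\eta}^c}\circ T^{n-k}\,d\mu+o(1).$$

Since $f$ is integrable and $\mu$ is invariant, this integral is small, uniformly in $n$, when $\mu(G^c_{k,\eta})$ is small. ∎

### 5.3 The CLT on exponentially short intervals

From now on, angles are taken modulo $\pi$. For fixed real $u$, put

$$F_m=e^{iuS_m/b_m}-e^{-u^2/2}.$$

**Lemma 8.** *Let $x\in\mathcal G$.*

*(a) For $\varphi$ uniform on $I$, the variables $S_m(T^k(x,\varphi))/b_m$ form a tight family.*

*(b) Let $\lambda'<\lambda$. If $k,m\to\infty$ and $e^{-\lambda'k}\le\zeta\le1$, then*

$$\int_I\left|\frac1\zeta\int_0^\zeta F_m(T^k(x,\varphi+r))\,dr\right|d\varphi\to0. \tag{6}$$

*Proof.* Part (a) follows from Lemma 5, (H3) and the invariance of $\mu$.

For (b), choose $\varepsilon$ with $\lambda'<\lambda-2\varepsilon$. We first recall Eagleson's argument that $\int fF_m\,d\mu\to0$ for every $f\in L^1(\mu)$. For constant $f$, this is (H3). For $f=g-g\circ T$, it holds because $F_m\circ T-F_m\to0$ uniformly. By ergodicity, these functions span a dense subspace.

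Lemma 5 now gives $\int F_m\,d\omega\to0$ for every admissible $\omega$. Applying this to the conditional measures of $\xi$ yields

$$e_m:=\|\mathbb E_\mu(F_m\mid\xi)\|_1\to0.$$

If $g$ is Lipschitz on phase space, (P2) bounds the oscillation of $g\circ T^{-k}$ on each atom of $\xi$. Consequently,

$$\left|\int g\;F_m\circ T^k\,d\mu\right|\le\|g\|_\infty\, e_m+4\operatorname{Lip}(g)\,e^{-(\lambda-2\varepsilon)k}. \tag{7}$$

By duality, the left side of (6) equals $\int_I g(\varphi)F_m(T^k(x,\varphi))\,d\varphi$, where $g$ is a moving average of a function bounded by 1. In particular, $|g|\le1$ and $\operatorname{Lip}(g)\le2/\zeta$. By Lemma 5, this integral equals

$$\sum_l\int f_l\;(g\circ\pi_l)\;F_m\circ T^k\,d\mu+O(1/b_m).$$

With arbitrarily small error, uniformly in $g,k,m$, we may keep finitely many terms and replace each $f_l$ by a fixed Lipschitz function. Before making this replacement, extend $g\circ\pi_l$ from $U_l$ to a bounded function on phase space with Lipschitz constant $O(1/\zeta)$. Each remaining term tends to zero by (7). ∎

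### 5.4 Independence of the matrix elements

**Proposition 9.** *Let $0\le t_0<1$, and let $c_1,\dots,c_A\in\mathbb Z^d$ be pairwise linearly independent, with $A\ge2$. Let $\theta$ be uniform in a box whose sides are at least $\exp(-\lambda t_0n-o(n))$. Suppose that the angles $\alpha_a=c_a\cdot\theta \bmod \pi$ have densities bounded independently of $n$.*

*Then, for any $y_1,\dots,y_A\in\mathcal G$, not necessarily distinct, the variables*

$$Y_a=(S_n-S_{\lfloor t_0n\rfloor})(y_a,\alpha_a)/b_n$$

*converge jointly in law to independent $\mathcal N(0,1-t_0)$ variables.*

*Proof.* Fix an integer $K$, put $s=(1-t_0)/K$ and $t_p=t_0+ps$, and take $0<\sigma<s$. For $1\le p\le K$, define

$$k_p=\lfloor(t_{p-1}+\sigma)n\rfloor,\qquad m=\lfloor(s-\sigma)n\rfloor,\qquad X_{a,p}=S_m(T^{k_p}(y_a,\alpha_a))/b_m.$$

Write $X_p=(X_{a,p})_a$. For $0\le p\le K$, put $\rho_p=e^{-\lambda(t_p+\sigma/2)n}$. For large $n$, we can partition the parameter box into congruent boxes with sides in $[\rho_p/2,\rho_p]$. Call this partition $\mathcal D_p$.

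*Step 1: $\mathcal D_p$ determines the first $p$ blocks.* Apply Lemma 4 with $k=\lfloor t_pn\rfloor$ and with $\lambda''>\lambda$ such that $\lambda''t_p<\lambda(t_p+\sigma/2)$. With probability tending to one, $X_1,\dots,X_p$ vary by $O(1/b_m)$ on the box of $\mathcal D_p$ containing $\theta$.

*Step 2: pairwise independence in the next block.* We show that, for $a\ne b$,

$$\mathbb E\big(e^{iuX_{a,p}+iu'X_{b,p}}\mid\mathcal D_{p-1}\big)\to e^{-(u^2+u'^2)/2}\quad\text{in }L^1. \tag{8}$$

Put $F(\varphi)=F_m(T^{k_p}(y_a,\varphi))$. It suffices to prove that $\mathbb E(F(\alpha_a)\chi(\alpha_b)\mid\mathcal D_{p-1})\to0$ in $L^1$, uniformly over $|\chi|\le1$. Indeed, (8) follows by using this once as stated and once with $a,b$ exchanged and $\chi=1$.

Choose a vector $e$ with $c_a\cdot e=1$ and $c_b\cdot e=0$, and put $\zeta=\rho_{p-1}/n$. Translation by $re$, with $0\le r\le\zeta$, changes a box of $\mathcal D_{p-1}$ by a fraction $O(1/n)$ of its volume. It leaves $\alpha_b$ unchanged. Averaging over $r$ therefore bounds the $L^1$ norm in question by

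$$O(1/n)+\mathbb E\left|\frac1\zeta\int_0^\zeta F(\alpha_a+r)\,dr\right|.$$

For large $n$ we have $\zeta\ge e^{-\lambda'k_p}$ for some fixed $\lambda'<\lambda$. Since $\alpha_a$ has bounded density, Lemma 8(b) shows that the bound tends to zero.

*Step 3: from pairs to vectors.* Suppose that all two-dimensional marginals of a random vector $X\in\mathbb R^A$ are standard Gaussian. Then $X$ has mean zero and identity covariance, and $\mathbb E|v\cdot X|^3\le2\|v\|_1^3$. Taylor's formula, applied to $X$ and to a standard Gaussian vector, gives

$$\big|\mathbb Ee^{iv\cdot X}-e^{-|v|^2/2}\big|\le\tfrac23\|v\|_1^3. \tag{9}$$

We claim that, for fixed $v\neq0$ and with probability tending to one,

$$\big|\mathbb E(e^{iv\cdot X_p}\mid\mathcal D_{p-1})-e^{-|v|^2/2}\big|\le\|v\|_1^3. \tag{10}$$

Suppose not. Cover the values that violate (10) by finitely many small closed discs, each at distance greater than $\frac23\|v\|_1^3$ from $e^{-|v|^2/2}$. Along a subsequence, the conditional expectation lies in one such disc on $\mathcal D_{p-1}$-measurable events $B_n$ of probability bounded below.

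By (8), all two-dimensional marginals of $X_p$ conditioned on $B_n$ converge to standard Gaussians. These conditional laws are therefore tight. Any limit law has its characteristic function at $v$ in the disc, contradicting (9).

*Step 4: summation.* By Step 1, the function $\exp(iv\cdot\sum_{p'<p}X_{p'})$ is within $o(1)$ in $L^1$ of a $\mathcal D_{p-1}$-measurable function bounded by 1. Applying (10) for $p=K,\dots,1$ gives

$$\limsup_{n\to\infty}\Big|\mathbb E\exp\Big(iv\cdot\sum_pX_p\Big)-e^{-K|v|^2/2}\Big|\le K\|v\|_1^3.$$

Take $v=\sqrt{s-\sigma}\,v_0$, and note that $b_m/b_n\to\sqrt{s-\sigma}$. The omitted links form at most $K+1$ stretches, each with $\sigma n+O(1)$ or $O(1)$ links. By Lemma 8(a), their contribution to $Y_a$ vanishes in probability if we let $n\to\infty$ and then $\sigma\to0$. Hence

$$\limsup_{n\to\infty}\big|\mathbb Ee^{iv_0\cdot Y}-e^{-(1-t_0)|v_0|^2/2}\big|\le K^{-1/2}\|v_0\|_1^3.$$

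Let $K\to\infty$. ∎

*Proof of Theorem 2.* Each $\alpha_{ij}$ has density at most $1/|I_0|$. By Lemma 7, we may therefore replace $Z_{ij}$ by $S_n(x_i,\alpha_{ij})/b_n$.

For (a), apply Proposition 9 with $t_0=0$, $\theta=(\alpha,\delta)$ and the vectors $(1,c(i,j))$.

For (b), let $\alpha'$ be an independent copy of $\alpha$. Apply the proposition with $\theta=(\alpha,\alpha',\delta)$ and the vectors $(1,0,c(i,j))$ and $(0,1,c(i,j))$. The arrays built from $(\alpha,\delta)$ and $(\alpha',\delta)$ are then asymptotically independent. Thus the variance of $\mathbb E(f(Z)\mid\delta)$ tends to zero. Its mean converges by (a).

For (c), put $t_0=\min(\beta/\lambda,1)$, with $t_0=1$ if $\delta=0$. The two orbits start on the same fan, at angles within $N^2\delta$ of each other. By Lemma 4, for each small $\sigma>0$ the total lengths of their first $\lfloor(t_0-\sigma)n\rfloor$ links differ by at most 4, with probability tending to one.

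By Lemma 8(a), the following links up to time $\lfloor t_0n\rfloor$ are negligible as $\sigma\to0$. If $t_0=1$, we are done. Otherwise, Proposition 9 shows that the two remaining sums converge to independent Gaussians of variance $1-t_0$. ∎

## 6. Transport properties from length of trajectories

It remains to verify (H3) for the Sinai billiard. The argument follows Szász and Varjú [7], who treated the displacement in the Lorentz gas. Related limit laws for Hölder observables are in [20].

For a primitive vector $v\in\mathbb Z^2$, put

$$w_v=\frac{2d}{|v|}-2R,\qquad \gamma_v=1-\frac{\bar\tau\,\|v\|_1}{2d\,|v|}.$$

In this section $|\cdot|$ is the Euclidean norm. When $w_v>0$, it is the width of the corridor in direction $v$. The vectors $v$ and $-v$ are counted separately.

**Proposition 10.** *The Sinai billiard satisfies (H3) with $b_n^2=c\,n\log n$, where*

$$c=\frac d{|\partial Q|}\sum_{v:\,w_v>0}|v|\,w_v^2\,\gamma_v^2>0.$$

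*Proof.* Positivity follows from the term $v=(1,0)$, because $\bar\tau<\pi d/2<2d$.

Unfold the table into a periodic Lorentz gas. Let $F$ be its collision map, $\mu_D$ its invariant probability, and $\kappa\in\mathbb Z^2$ the cell displacement in one flight. A flight consists of $1+\|\kappa\|_1$ links. The sum of $\tau-\bar\tau$ over these links is $g(\kappa)+f_0$, where

$$g(\kappa)=2d|\kappa|-\bar\tau\|\kappa\|_1.$$

The remainder $f_0$ is bounded, and it is dynamically Hölder by (1). Its centred sums over $k$ flights are therefore $O(\sqrt k)$ in probability [13,21].

We use four published results.

1. The map $F$ has a Young tower whose return time $\sigma$ has an exponential tail [21]. The quotient return map is a mixing Gibbs–Markov map, and $\kappa\circ F^j$ is constant on its cells for $j<\sigma$.

2. Every sufficiently long flight runs along a corridor. The probability of a flight along $v$ longer than $t$ is asymptotic to $d|v|w_v^2/(2\pi Rt^2)$. Also, for fixed $V$, the probability that $|\kappa|\in[m,m+1)$ and $|\kappa\circ F^j|>m^{4/5}$ for some $0<|j|\le V\log m$ is $O(m^{-3-1/45})$ [7, Proposition 6 and Lemma 16].

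3. For a mixing Gibbs–Markov map, let $G$ be constant on cells with $\mathbb P(|G|>t)\sim Ct^{-2}$. Then its centred sums obey the CLT with normalization $\sqrt{Ck\log k}$ [22].

4. Consider an integrable observable of mean zero in an ergodic system. Suppose that its induced sums on a set of measure $p$ obey the CLT with a regularly varying normalization $B_k$. Suppose also that the centred sums of return times converge in law under a normalization $O(B_k)$. Then the original sums obey the CLT with normalization $B_{\lfloor pn\rfloor}$ [23, Theorem A.1, with $b=1$].

For a long flight along $v$, the value $g(\kappa)$ is $\gamma_v$ times the length, up to $O(1)$. Hence

$$\mu_D(|g(\kappa)|>t)\sim C_Dt^{-2},\qquad C_D=\frac d{2\pi R}\sum_{v:\,w_v>0}|v|w_v^2\gamma_v^2 .$$

Let $G=\sum_{j<\sigma}g(\kappa\circ F^j)$ on the base of the tower, and let $\bar\sigma$ be the mean return time. To find the tail of $G$, discard three kinds of excursion:

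- those with $\sigma>V\log t$, where $V$ is a large constant;
- those containing a flight with $|\kappa|>t^{1.1}$;
- those containing a flight with $|\kappa|\in[m,m+1)$ for some $m\ge t/\log^2t$, together with another flight with $|\kappa|>m^{4/5}$.

By results 1 and 2, these excursions have probability $o(t^{-2})$, even when weighted by $\sigma$. On each remaining excursion, either all flights are $O(t/\log^2t)$ and $G=o(t)$, or $G$ equals the contribution of its longest flight up to $O(t^{0.88}\log t)$.

The expected number of flights per excursion with $|g|>t$ is $\bar\sigma\,\mu_D(|g|>t)$. It follows that

$$\mathbb P(|G|>t)\sim\bar\sigma\,C_Dt^{-2}.$$

Results 3 and 4 now give the CLT under $F$ for the centred sums of $g(\kappa)$, with normalization $\sqrt{C_Dk\log k}$. Adding $f_0$ does not change the limit.

The same argument applies to the number of links $1+\|\kappa\|_1$, with a normalization of the same order. We may therefore use result 4 again, for the set of collisions with the disc. This set has measure $2\pi R/|\partial Q|$, which gives the stated constant. ∎

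Normal diffusion was reported for this billiard in [1]. Proposition 10 and Lemma 7 show that, when wall collisions count as rebounds, the asymptotic spread of the lengths is anomalous, as it is in the stadium.

## 7. Summary

*Results.*

(i) Under (H1)–(H3), the length matrix selected by (2) has asymptotically independent Gaussian elements and GOE level statistics. This holds for the Sinai billiard, and for the stadium with one aspect ratio excepted.

(ii) The geometry enters the limit only through $\bar\tau$ and $b_n$. With an exponentially small step, the matrix also reveals the Lyapunov exponent.

(iii) A Gaussian histogram of matrix elements does not imply a GOE matrix. With a common starting angle, the rows of the upper triangle become constant on the scale $b_n$.

(iv) In the rectangle and the circle, under the gap condition of Theorem 1, the limiting spectrum is the Dirac comb (4).

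*Future directions.*

(i) Our proof gives no rate, so it does not say how fast $N$ may grow with $n$.

(ii) Averaging over all trajectory indices $\nu$ would weight trajectories by counting measure instead of launching angle. That ensemble is not treated here.
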